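# Local isomorphisms and a closure theorem: counterexamples to three conjectures on bipartite Turán numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Foucaud, Krivelevich and Perarnau that, up to a constant factor, the clique is the worst $d$-regular host for every Turán problem. The counterexample is a single connected bipartite graph $F$ with $\mathrm{ex}(n,F)=(\frac12+o(1))n^{3/2}$. The same graph disproves the conjecture of McKinley and Spiro on Turán numbers of random graphs. One of its subgraphs disproves the conjecture of Hunter, Milojević, Sudakov and Tomon on induced Turán numbers. All three conjectures fail by a polynomial factor. The construction comes from identifying where Spiro's transference by local isomorphisms can lose.

## 1. Introduction

Write $\mathrm{ex}(G,J)$ for the largest number of edges in a $J$-free subgraph of $G$, and put $\mathrm{ex}(n,J)=\mathrm{ex}(K_n,J)$.

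### 1.1 The conjectures and previous results

**Conjecture A** (Foucaud, Krivelevich and Perarnau [5], as stated in [16, Conjecture 1]). *For every family $\mathcal J$ there is $c>0$ such that every $d$-regular graph has a spanning $\mathcal J$-free subgraph of minimum degree at least $c\,\mathrm{ex}(d,\mathcal J)/d$.*

For the family of all cycles up to a given length, this was proved up to a logarithmic factor in [5]. Perarnau and Reed [16] proved it whenever being $\mathcal J$-free is equivalent to admitting no locally injective homomorphism from a member of $\mathcal J$. This includes those cycle families and all complete bipartite graphs. See also [18].

**Conjecture B** (Hunter, Milojević, Sudakov and Tomon [8]). *Let $\mathrm{ex}^*(n,J,s)$ be the largest number of edges in an $n$-vertex $K_{s,s}$-free graph with no induced copy of $J$. For every connected bipartite $J$, we have $\mathrm{ex}^*(n,J,s)\le C_J(s)\,\mathrm{ex}(n,J)$.*

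In [8], the standard upper bounds for trees, even cycles, the cube, and graphs with bounded degree on one side were shown to hold for $\mathrm{ex}^*$. See [1, 6] for later extensions.

**Conjecture C** (part of McKinley and Spiro [13, Conjecture 1.2]). *If $\mathrm{ex}(n,J)=\Theta(n^{a})$ with $1<a\le2$, then with high probability $\mathrm{ex}(G_{n,p},J)=\Omega(p^{a-1}n^{a})$ for $p\ge n^{-1/m_2(J)}$. Here $m_2(J)$ is the 2-density of $J$.*

This is known for $C_4$ [7], for complete bipartite graphs and even cycles assuming the corresponding extremal constructions exist [14], and for large powers of balanced trees [17]. A matching upper bound for theta graphs with many paths is proved in [13]. The full conjecture is known not to extend to hypergraphs; see [15].

To my knowledge, all three conjectures were open for graphs.

### 1.2 Results

Fix $\ell=1000$. Let $Q$ have vertices $c_i$ and $x_{i,j}$, for $i\in\mathbb Z_{2\ell}$ and $1\le j\le4$, and edges
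$$c_ix_{i,j}\qquad\text{and}\qquad x_{i,j}x_{i+1,j}.$$
So $Q$ consists of four disjoint $2\ell$-cycles, with a vertex $c_i$ joined to the $i$th vertex of each. Put $u=x_{0,4}$ and $v=x_{-1,4}$, and define three more graphs.

- $H=Q-uv$ is obtained by deleting the edge $uv$. We call $u,v$ its *roots*. The reflection $i\mapsto-1-i$ exchanges them.
- $F$ is obtained from a 4-cycle by replacing **each** edge with a copy of $H$ rooted at the ends of that edge. The copies share no other vertices.
- $F_1$ is obtained from a 4-cycle by replacing just **one** edge in this way.

All four graphs are connected and bipartite.

**Theorem 1 (Conjecture A is false).** *We have $\mathrm{ex}(n,F)=(\frac12+o(1))n^{3/2}$. For every sufficiently large $d$ there is a $d$-regular graph all of whose spanning $F$-free subgraphs have average degree $O(d^{10/21})$.*

Conjecture A predicts minimum degree $\Omega(d^{1/2})$.

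**Theorem 2 (Conjecture B is false).** *We have $\mathrm{ex}(n,H)=O(n^{16/11})$, whereas $\mathrm{ex}^*(n,H,s)=\Omega(n^{3/2})$ for every $s\ge2$.*

**Theorem 3 (Conjecture C is false).** *If $p\ge n^{-1/22}$, then with high probability*
$$\mathrm{ex}(G_{n,p},F)=\left(\tfrac12+o(1)\right)p\,n^{3/2}.$$

Conjecture C predicts $\Omega(p^{1/2}n^{3/2})$. The method also gives a sharp enumeration result.

**Theorem 4.** *The number of $F$-free graphs on $[n]$ is $2^{(1+o(1))\mathrm{ex}(n,F)}$.*

This formula holds for every non-bipartite graph [2] and fails for $C_6$ [14]. I know of no earlier bipartite graph containing a cycle for which it has been proved.

The main technical ingredient is the following bound.

**Theorem 5.** *There is $\alpha<16/11$ such that $\mathrm{ex}(n,Q)=O(n^\alpha)$.*

### 1.3 The idea

A homomorphism is *locally injective* if it is injective on every neighbourhood. Apart from surjectivity, these are the *local isomorphisms* of Spiro [17]. His key step, which has roots in [5, 16], pulls an extremal graph $M$ back to an arbitrary host along a random local isomorphism. The result avoids $J$ provided that $M$ avoids every locally injective image of $J$.

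A counterexample to Conjecture A should therefore be absent from $M$ only because $M$ forces two *distant* vertices to coincide. We arrange this with rooted graphs. In the incidence graph of $PG(2,q)$, the roots of any locally injective image of $H$ are adjacent. Hence any such image of $F$ identifies two opposite vertices of the original 4-cycle. A copy of $F$ cannot do this, but a local isomorphism can.

To turn this into an upper bound, we use Theorem 5. It implies that, in a graph with close to $n^{3/2}$ edges, almost all edges are pairs of roots of copies of $H$ inside a much smaller subgraph. This leaves so few dense $F$-free graphs that a random cover of $K_{d+1}$ contains none of them.

Section 2 treats the projective plane and transference. Section 3 deduces Theorems 1, 3 and 4 from Theorem 5. Section 4 proves Theorem 5 and is independent of Sections 2 and 3.

We use two classical facts. First, $\mathrm{ex}(n,C_4)=(\frac12+o(1))n^{3/2}$. Second, the orthogonal polarity graph of $PG(2,q)$ has $q^2+q+1$ vertices and $\frac12q(q+1)^2$ edges. For both, see [3].

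## 2. Local isomorphisms into projective planes

Let $\Pi_q$ be the point–line incidence graph of $PG(2,q)$. It is $C_4$-free and $(q+1)$-regular, with $2(q^2+q+1)$ vertices.

**Lemma 6 (closure).** *If $\phi:H\to\Pi_q$ is a locally injective homomorphism, then $\phi(u)\phi(v)$ is an edge.*

*Proof.* Regard a point $P$ and a line $L$ as subspaces of $\mathbb F_q^3$. Their neighbourhoods are the projective lines $N(L)=\mathbb P(L)$ and $N(P)=\mathbb P(\mathbb F_q^3/P)$. If $P\not\subset L$, then the linear isomorphism $L\to\mathbb F_q^3/P$ induces a projective isomorphism between $N(L)$ and $N(P)$. It matches each vertex of either set with its unique neighbour in the other.

By local injectivity and bipartiteness, the path $c_i\,x_{i,1}\,x_{i+1,1}\,c_{i+1}$ maps to a path on four distinct vertices. Since $\Pi_q$ is $C_4$-free, $\phi(c_i)$ and $\phi(c_{i+1})$ form a non-incident point–line pair. Let
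$$\sigma_i:N(\phi(c_i))\to N(\phi(c_{i+1}))$$
be the associated projective isomorphism. Then $\sigma_i(\phi(x_{i,j}))=\phi(x_{i+1,j})$ whenever $x_{i,j}x_{i+1,j}\in E(H)$.

The projective transformation $\sigma=\sigma_{2\ell-1}\circ\dots\circ\sigma_0$ fixes the three distinct elements $\phi(x_{0,1}),\phi(x_{0,2}),\phi(x_{0,3})$ of a projective line. It is therefore the identity. Following the path $x_{0,4},\dots,x_{2\ell-1,4}$ gives
$$\sigma_{2\ell-1}(\phi(v))=\sigma(\phi(u))=\phi(u).$$
So $\phi(u)$ and $\phi(v)$ are adjacent. ∎

**Corollary 7.**

1. *$\Pi_q$ has no induced copy of $H$.*
2. *$\Pi_q$ is $F$-free.*
3. *There is no locally injective homomorphism $F_1\to\Pi_q$.*
4. *Both $\mathrm{ex}(n,F)$ and $\mathrm{ex}(n,F_1)$ are at least $(\frac12-o(1))n^{3/2}$.*

*Proof.* Part 1 is immediate from Lemma 6. In a copy of $F$, the four roots would span a 4-cycle, which proves part 2. For part 3, the three unreplaced edges would map to a path on four distinct vertices, and Lemma 6 would close this path to a 4-cycle.

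For part 4, consider the polarity graph, in which distinct points $X,Y$ are adjacent if $X\subset Y^\perp$. Every bipartite subgraph of it embeds in $\Pi_q$: use $X\mapsto X$ on one side and $Y\mapsto Y^\perp$ on the other. So it contains neither $F$ nor $F_1$. By the prime number theorem, we can choose a prime $q=(1-o(1))\sqrt n$ with $q^2+q+1\le n$. ∎

**Proof of Theorem 2.** Since $H\subset Q$, Theorem 5 gives the upper bound. For the lower bound, take $\Pi_q$ with $q=\Theta(\sqrt n)$, add isolated vertices, and apply Corollary 7(1). ∎

The difference between parts 2 and 3 of the corollary is what matters for transference. Here is the relevant case of [17, Proposition 2.2], with its proof.

**Lemma 8 (transference).** *Let $G$ have maximum degree $\Delta$. Suppose that $M$ has $m\ge4\Delta$ vertices and admits no locally injective homomorphism from $J$. Then $\mathrm{ex}(G,J)\ge e(M)m^{-2}e(G)$.*

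*Proof.* Choose $\phi:V(G)\to V(M)$ uniformly at random. Keep an edge $ab$ if $\phi(a)\phi(b)\in E(M)$, no other neighbour of $a$ has image $\phi(b)$, and no other neighbour of $b$ has image $\phi(a)$. On the kept graph, $\phi$ is a locally injective homomorphism, so that graph is $J$-free. Each edge is kept with probability at least $2e(M)m^{-2}(1-2\Delta/m)\ge e(M)m^{-2}$. ∎

Taking $M=\Pi_q$ with $q=\Theta(\sqrt\Delta)$ gives
$$\mathrm{ex}(G,F_1)=\Omega(\Delta^{-1/2})\,e(G)\quad\text{for every }G\text{ of maximum degree }\Delta. \tag{1}$$
We now show that the corresponding statement for $F$ is false.

## 3. There are few $F$-free graphs

We identify graphs on $[n]$ with their edge sets. Put $f=v(F)$ and $B=2^{f+2}\,\mathrm{ex}(n,Q)$.

Say that a graph $R$ *forces* a pair $ab$ of distinct vertices if, for every $Z\subset[n]\setminus\{a,b\}$ with $|Z|\le f$, the graph $R-Z$ contains a copy of $H$ with roots $a,b$. Let $\mathrm{cl}(R)$ be the graph of forced pairs.

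The operation $\mathrm{cl}$ is monotone. Also, a copy of $H$ rooted at $a,b$ does not use the edge $ab$. So adding or deleting $ab$ does not change whether $ab$ is forced.

**Lemma 9.** *Let $R$ be a graph on $[n]$.*

1. *If $R$ is $F$-free, then $\mathrm{cl}(R)$ is $C_4$-free.*
2. *$|R\setminus\mathrm{cl}(R)|\le B$.*

*Proof.* Given a 4-cycle in $\mathrm{cl}(R)$, choose a rooted copy of $H$ for each of its edges in turn. Each copy can avoid the other two vertices of the cycle and all non-root vertices used so far. This gives a copy of $F$ and proves part 1.

For each edge $ab\in R\setminus\mathrm{cl}(R)$, fix a set $Z_{ab}$ witnessing that it is not forced. Choose a uniformly random subset $U\subset[n]$. Keep $ab$ if $a,b\in U$ and $Z_{ab}\cap U=\emptyset$. This happens with probability at least $2^{-f-2}$.

The kept graph is $Q$-free. Indeed, if $ab$ played the role of $uv$ in a copy of $Q$, then the rest of that copy would be a copy of $H$ rooted at $a,b$ and avoiding $Z_{ab}$. Taking expectations proves part 2. ∎

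The next lemma is a container statement in the sense originating with Kleitman and Winston [12].

**Lemma 10.** *There is a family $\mathcal C$ of $\exp(o(n^{16/11}))$ graphs on $[n]$, each with at most $(\frac12+o(1))n^{3/2}$ edges, such that every $F$-free graph on $[n]$ is contained in a member of $\mathcal C$.*

*Proof.* First let $G'$ be any graph with at least $2B$ edges. Choose a uniformly random set of $2B$ of its edges. Delete a uniformly random member $ab$ of this set, and call the remaining set $R'$. By Lemma 9(2), we have $ab\in\mathrm{cl}(R')$ with probability at least $1/2$. Given $R'$, the edge $ab$ is uniform in $G'\setminus R'$. Hence some $R'\subset G'$ of size $2B-1$ satisfies
$$|G'\setminus(R'\cup\mathrm{cl}(R'))|\le|G'|/2.$$

Now start with any graph $G$ on $[n]$, and apply this repeatedly to the edges not yet covered. Stop when fewer than $2B$ edges remain. Let $R\subset G$ consist of the remaining edges and all the chosen sets $R'$. By monotonicity,
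$$G\subset R\cup\mathrm{cl}(R),\qquad |R|\le\tau:=2B(2\log_2n+1)=O(n^\alpha\log n),$$
where $\alpha$ comes from Theorem 5.

Let $\mathcal C$ consist of the graphs $R\cup\mathrm{cl}(R)$ with $R$ an $F$-free graph of at most $\tau$ edges. There are at most $n^{2\tau}=\exp(o(n^{16/11}))$ of them. By Lemma 9(1), each has at most $\tau+\mathrm{ex}(n,C_4)$ edges. ∎

Lemma 10 and Corollary 7(4) give $\mathrm{ex}(n,F)=(\frac12+o(1))n^{3/2}$.

**Proof of Theorem 1.** It remains to construct the host. Put $k=\lceil d^{1/21}\rceil$ and $n=k(d+1)$, so that $n=\Theta(d^{22/21})$ and $k=\Theta(n^{1/22})$. Partition $[n]$ into $d+1$ classes of size $k$. Place an independent uniformly random perfect matching between each two classes. The resulting graph $G$ is a cover of $K_{d+1}$, so it is $d$-regular.

Any $j$ specified pairs between two classes are all edges with probability either zero or
$$\frac1{k(k-1)\cdots(k-j+1)}\le(k!)^{-j/k}\le(3/k)^j.$$
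So any $m$ specified pairs are all edges of $G$ with probability at most $(3/k)^m$.

Take $m=\lceil18n^{3/2}/k\rceil=\Theta(n^{16/11})$. For large $n$, each $C\in\mathcal C$ has at most $n^{3/2}$ edges, so
$$\Pr(|G\cap C|\ge m)\le\left(\frac{3n^{3/2}}m\right)^m\left(\frac3k\right)^m\le2^{-m}.$$
Since $|\mathcal C|2^{-m}\to0$, with high probability $\mathrm{ex}(G,F)<m$. Every spanning $F$-free subgraph of such a $G$ has average degree $O(n^{5/11})=O(d^{10/21})$. ∎

**Proof of Theorem 3.** Fix $\varepsilon>0$. By Chernoff's inequality, a given $C\in\mathcal C$ contains more than $(\frac12+\varepsilon)pn^{3/2}$ edges of $G_{n,p}$ with probability $\exp(-\Omega_\varepsilon(pn^{3/2}))$. Since $pn^{3/2}\ge n^{16/11}$, a union bound over $\mathcal C$ gives the upper bound. For the lower bound, intersect $G_{n,p}$ with a fixed extremal $F$-free graph. ∎

**Proof of Theorem 4.** The subgraphs of an extremal graph give the lower bound. The subgraphs of the members of $\mathcal C$ give the upper bound. ∎

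## 4. The Turán number of $Q$

We view $Q$ as a cycle of stars. Section 4.1 finds such a cycle from a sufficiently spread distribution on pairs of stars. Sections 4.2 and 4.3 build such distributions from walks of length three. Section 4.4 applies this twice: first to bound the number of 4-cycles in a $Q$-free graph, and then to reach a contradiction.

For random variables $U,V$ on a finite probability space, let $\pi(U\mid V)$ be the **random variable** whose value on the event $\{U=a,V=b\}$ is $\Pr(U=a\mid V=b)$. Define $\pi(U)$ in the same way, without conditioning.

### 4.1 Finding a cycle of stars

A *star* in $G$ is a tuple $(c,x_1,\dots,x_4)$ with every $cx_j\in E(G)$. It is *proper* if its entries are distinct. Two stars $(c,x_1,\dots,x_4)$ and $(c',y_1,\dots,y_4)$ are *linked* if every $x_jy_j\in E(G)$. They *meet* if they share a vertex.

The next lemma is a weighted form of Janzer's method for finding cycles without conflicts [9]. Compare [10] for cycles of tuples and [11] for the weighting.

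**Lemma 11.** *Let $n$ be sufficiently large, let $\varepsilon=n^{-1/150}$, and let $G$ have at most $n$ vertices. Let $(S,S')$ be a random pair of linked stars. Suppose that, with probability at least $3/4$, both stars are proper and*
$$\pi(S'_i\mid S)\le\varepsilon,\qquad\pi(S_i\mid S')\le\varepsilon\qquad\text{for all five coordinates }i.$$
*Then $G$ contains $Q$.*

*Proof.* Call a value of $(S,S')$ *good* if it has these properties. Form a bipartite graph whose sides are disjoint copies of the supports of $S$ and $S'$. We call its vertices *states*. Its edges are the good pairs, weighted by their probabilities.

Repeatedly delete any state whose current weighted degree is less than a quarter of its original marginal probability. This removes total weight at most $1/2$, so some edges survive. Let $w(s,t)$ be the surviving weights, let $w(s)=\sum_tw(s,t)$, and put $P(s,t)=w(s,t)/w(s)$.

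Fix a state $s$, a coordinate $i$ and a vertex $z$ of $G$. If some surviving neighbour of $s$ has $i$th entry $z$, then goodness bounds the original conditional probability of that entry by $\varepsilon$. So its probability under $P(s,\cdot)$ is at most $4\varepsilon$. Summing over five coordinates and five vertices gives
$$\sum_{t:\ t\text{ meets }r}P(s,t)\le100\varepsilon\qquad\text{for all states }s,r. \tag{2}$$

Let
$$A(s,t)=\sqrt{P(s,t)P(t,s)}=\frac{w(s,t)}{\sqrt{w(s)w(t)}},\qquad h_k=\operatorname{tr}A^{2k}.$$
The symmetric matrix $A$ has eigenvalue $1$, so $h_\ell\ge1$. There are $N\le2n^5$ states. Hölder's inequality, applied to the eigenvalues, gives
$$h_{\ell-1}\le N^{1/\ell}h_\ell^{1-1/\ell}\le N^{1/\ell}h_\ell.$$

Weight a walk by the product of the entries of $A$ along it. Then $h_\ell$ is the total weight of the closed walks $s_0s_1\cdots s_{2\ell-1}s_0$. Fix $1\le j\le\ell$, and let $b_j$ be the weight of those in which $s_0$ meets $s_j$.

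Let $a_s(t,r)$ be the total weight of the walks $t=s_1,\dots,s_\ell=r$ in which $s_j$ meets $s$. Then
$$b_j=\sum_{s,t,r}A(s,t)\,a_s(t,r)\,A^\ell(r,s).$$
We have $a_s(t,r)\le A^{\ell-1}(t,r)$. By (2), we also have $\sum_sP(t,s)a_s(t,r)\le100\varepsilon A^{\ell-1}(t,r)$. Cauchy–Schwarz now gives
$$b_j^2\le\Big(\sum_{s,t,r}P(s,t)A^\ell(r,s)^2\Big)\Big(\sum_{s,t,r}P(t,s)a_s(t,r)^2\Big)\le100\varepsilon\,h_\ell h_{\ell-1}\le100\varepsilon N^{1/\ell}h_\ell^2.$$

Since $N^{1/\ell}=O(n^{1/200})$, we get $b_j=o(h_\ell)$. By rotational symmetry, the closed walks in which the states at some two positions meet have total weight at most $2\ell\sum_jb_j<h_\ell$. So some closed walk consists of $2\ell$ pairwise disjoint proper stars, with consecutive stars linked. These form a copy of $Q$. ∎

### 4.2 Setup

Define $\beta\le1$ by
$$1+\beta=\limsup_{n\to\infty}\frac{\log\mathrm{ex}(n,Q)}{\log n}.$$
Theorem 5 is equivalent to $\beta<5/11$. **Assume for a contradiction that $\beta\ge5/11$.** We work along a sequence of $n$ with $\mathrm{ex}(n,Q)=n^{1+\beta+o(1)}$, and put
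$$d=n^\beta,\qquad\eta=1/100.$$

For positive quantities, possibly random, write $X\lesssim Y$ if $\Pr(X\le n^\delta Y)\to1$ for every fixed $\delta>0$. Write $X\approx Y$ if $X\lesssim Y$ and $Y\lesssim X$. Such relations can be chained and multiplied a bounded number of times.

Whenever we introduce one of the finitely many deterministic parameters below, we pass to a subsequence on which its logarithm to base $n$ converges. Any two monomials in these parameters are then comparable under $\lesssim$.

We use two consequences of Markov's inequality.

- **(P1)** If $U$ has at most $r$ possible values given each value of $V$, then $\pi(U\mid V)\gtrsim1/r$. This holds because $\mathbb E[1/\pi(U\mid V)]\le r$.
- **(P2)** Always $\pi(U\mid V)\lesssim\pi(U\mid V,V')$. This holds because $\mathbb E[\pi(U\mid V)/\pi(U\mid V,V')]\le1$.

The next lemma is a standard regularization in the style of Erdős and Simonovits [4].

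**Lemma 12.** *There is a $Q$-free bipartite graph $G$ on at most $n$ vertices such that $e(G)\gtrsim nd$ and $\Delta(G)\lesssim d$. Moreover, uniformly over disjoint nonempty vertex sets $X,Y$,*
$$e(X,Y)\lesssim\max(|X|,|Y|)\,|X|^\beta. \tag{3}$$

*Proof.* By the definition of $\beta$, there is $1\le\lambda=n^{o(1)}$ with $\mathrm{ex}(r,Q)\le\lambda r^{1+\beta}$ for all $r\le2n$. Consider disjoint sets of sizes $a\le b\le n$ in a $Q$-free graph. Split the larger set into at most $2b/a$ parts of size at most $a$. The number of edges between the two sets is then at most
$$(2b/a)\lambda(2a)^{1+\beta}\le8\lambda ba^\beta.$$
This gives (3).

Take a bipartite $Q$-free graph $G_0$ on $n$ vertices with $e(G_0)\ge nd/\omega$, where $9\lambda\le\omega=n^{o(1)}$. Let $X$ consist of its $\lfloor n\omega^{-3/\beta}\rfloor$ vertices of largest degree. The number of edges meeting $X$ is at most
$$9\lambda n|X|^\beta\le nd/\omega^2\le e(G_0)/2.$$
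Every other vertex has degree at most $2e(G_0)/(|X|+1)\le2\lambda\omega^{3/\beta}d$. So $G=G_0-X$ works. ∎

Fix this graph $G$ for the rest of the proof.

### 4.3 Uniform families of walks

From now on, a *walk* is a tuple $(c,x,y,c')$ with $cx,xy,yc'\in E(G)$. Repeated vertices are allowed. A nonempty set $\mathcal P$ of walks is *$(T,K,K')$-uniform* if the following hold.

- **(U1)** For a uniformly random member of $\mathcal P$, the numbers of members agreeing with it in $(c,c')$, in $(c,x,c')$ and in $(c,y,c')$ are respectively $\approx T$, $\approx K$ and $\approx K'$.
- **(U2)** For each pair $(c,c')$, at most $2T/K$ vertices occur as $x$, and at most $2T/K'$ vertices occur as $y$.

Reversing all the walks exchanges $K$ and $K'$.

**Lemma 13.** *Every nonempty set $\mathcal P_0$ of walks has a uniform subset $\mathcal P$ with $|\mathcal P|\approx|\mathcal P_0|$.*

*Proof.* For each walk, compute the three counts of (U1) within $\mathcal P_0$. By pigeonholing, there are powers of two $T,K,K'$ such that these counts lie in $[T,2T)$, $[K,2K)$ and $[K',2K')$ for an $\Omega(\log^{-3}n)$ proportion of the walks. Let $\mathcal P$ be the set of those walks. Then (U2) and the upper bounds in (U1) hold.

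Each of the three notions of agreement partitions $\mathcal P_0$ into classes. For fixed $\delta>0$, the classes in which $\mathcal P$ has density less than $n^{-\delta}$ contain at most $n^{-\delta}|\mathcal P_0|=o(|\mathcal P|)$ members of $\mathcal P$. This gives the lower bounds in (U1). ∎

**Lemma 14.** *Let $\mathcal P$ be $(T,K,K')$-uniform, and put $m=|\mathcal P|/(nT)$. The following three conditions cannot all hold for both $k=K$ and $k=K'$:*

$$\text{(a)}\quad \frac kT\lesssim n^{-\eta};\qquad\qquad\text{(b)}\quad\frac1m\Big(\frac{dk}T\Big)^4\lesssim n^{-\eta};$$

$$\text{(c)}\quad\min\Big\{\frac1k,\ \frac{nd^2}{|\mathcal P|}\Big(\frac{dk}T\Big)^3\Big\}\lesssim n^{-\eta}.$$

*Proof.* Suppose they do. Let $(c,c')$ be the ends of a uniformly random member of $\mathcal P$. Given $(c,c')$, choose four walks $(c,x_j,y_j,c')\in\mathcal P$ independently and uniformly. Each of the four is uniformly distributed on $\mathcal P$. The stars
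$$S=(c,x_1,\dots,x_4),\qquad S'=(c',y_1,\dots,y_4)$$
are linked. We verify the hypotheses of Lemma 11. By symmetry, it suffices to show that $S$ is proper with probability $1-o(1)$, and that $\pi(S'_i\mid S)\lesssim n^{-\eta}$ for every $i$.

By (U1),
$$\pi(c,c')\approx\frac T{|\mathcal P|},\qquad\pi(x_j\mid c,c')\approx\frac KT,\qquad\pi(y_j\mid c,c',x_j)\approx\frac1K. \tag{4}$$

*Properness.* For $i\ne j$, the conditional probability that $x_j=x_i$, given $c,c',x_i$, equals $\pi(x_i\mid c,c')$. By (a), this bounded random variable tends to zero in probability. So $S$ is proper with probability $1-o(1)$.

*The centre of $S'$.* By (P1), we have $\pi(c)\gtrsim1/n$ and $\pi(x_1,\dots,x_4\mid c)\gtrsim d^{-4}$. The first estimate and (4) give $\pi(c'\mid c)\lesssim1/m$. Bayes' rule, conditional independence and (b) give
$$\pi(c'\mid S)=\frac{\pi(c'\mid c)\prod_{j=1}^4\pi(x_j\mid c,c')}{\pi(x_1,\dots,x_4\mid c)}\lesssim\frac1m\Big(\frac{dK}T\Big)^4\lesssim n^{-\eta}.$$

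*The leaves of $S'$.* It suffices to treat $y_1$, for which we prove two bounds. First, by (P2) and conditional independence,
$$\pi(y_1\mid S)\lesssim\pi(y_1\mid S,c')=\pi(y_1\mid c,c',x_1)\approx1/K. \tag{5}$$

For the second bound, put $z=(x_2,x_3,x_4)$. Bayes' rule gives
$$\pi(y_1\mid S)=\pi(y_1\mid c,x_1)\,\frac{\pi(z\mid c,x_1,y_1)}{\pi(z\mid c,x_1)}.$$
We estimate the three factors.

- We have $\pi(c,x_1,y_1)\le\Delta(G)/|\mathcal P|$, and (P1) gives $\pi(c,x_1)\gtrsim1/(nd)$. Hence $\pi(y_1\mid c,x_1)\lesssim nd^2/|\mathcal P|$.
- By (P2), $\pi(z\mid c,x_1,y_1)\lesssim\pi(z\mid c,x_1,y_1,c')=\pi(z\mid c,c')\approx(K/T)^3$.
- By (P1), $\pi(z\mid c,x_1)\gtrsim d^{-3}$.

Therefore
$$\pi(y_1\mid S)\lesssim\frac{nd^2}{|\mathcal P|}\Big(\frac{dK}T\Big)^3. \tag{6}$$
Now (5), (6) and (c) give $\pi(y_1\mid S)\lesssim n^{-\eta}$.

Since $\eta>1/150$, Lemma 11 produces a copy of $Q$ in $G$ for large $n$. This is a contradiction. ∎

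### 4.4 Two applications

Put
$$\gamma=\frac{3\beta^2+\beta\eta}4,\qquad\kappa=n^\gamma=d^{3\beta/4}n^{\beta\eta/4}.$$
Note that $\gamma>\eta$. Let $\mathcal W$ be the set of walks $(c,x,y,c')$ with $cc'\in E(G)$. These are the closed walks of length four.

**Lemma 15.** $|\mathcal W|\lesssim nd^2\kappa$.

*Proof.* Take a $(T,K,K')$-uniform $\mathcal P\subset\mathcal W$ with $|\mathcal P|\approx|\mathcal W|$, and put $m=|\mathcal P|/(nT)$. By reversal, we may assume $K\ge K'$. We may also assume $|\mathcal P|\gtrsim nd^2\kappa$, since otherwise we are done.

The pair $(c,c')$ is an edge, so it takes $\lesssim nd$ values. By (P1) and (4), $T/|\mathcal P|\gtrsim1/(nd)$. Thus
$$m\lesssim d,\qquad T\gtrsim d\kappa.$$
Given $(c,c')$, each of $x$ and $y$ takes $\lesssim d$ values. So $T/d\lesssim k\lesssim d$ for $k\in\{K,K'\}$. It follows that $k/T\lesssim1/\kappa$ and $1/k\lesssim1/\kappa$.

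Conditions (a) and (c) of Lemma 14 therefore hold for both values of $k$. Hence (b) fails for the larger value $K$, which gives
$$T/K\lesssim d\,m^{-1/4}n^{\eta/4}. \tag{7}$$

By (U1), some pair $(c,c')$ is the pair of ends of $\gtrsim T$ members of $\mathcal P$. Their middle edges join a set $X\subset N(c)$ to $N(c')$, where $|X|\le2T/K$ by (U2). These two sets are disjoint because $G$ is bipartite, and both have size $\lesssim d$. So (3) gives $T\lesssim d\,(T/K)^\beta$. Using (7) and then $m\lesssim d$, we obtain
$$|\mathcal P|=nmT\lesssim n\,d^{1+\beta}m^{1-\beta/4}n^{\beta\eta/4}\lesssim n\,d^{2+3\beta/4}n^{\beta\eta/4}=nd^2\kappa.\qquad∎$$

**Proof of Theorem 5.** The total number of walks in $G$ is $\approx nd^3$. The upper bound follows from the maximum degree. For the lower bound, repeatedly delete vertices of degree less than $e(G)/(2n)$. At least half the edges remain, and each is the middle edge of $\gtrsim d^2$ walks.

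Take a $(T,K,K')$-uniform set $\mathcal P$ with $|\mathcal P|\approx nd^3$. Then $m=|\mathcal P|/(nT)\approx d^3/T$. Since $(c,c')$ takes at most $n^2$ values, (P1) and (4) give
$$T\gtrsim d^3/n.$$

By (U1), there are $\gtrsim|\mathcal P|K$ ordered pairs of walks of the form $(c,x,y,c')$, $(c,x,\tilde y,c')$. Each pair is determined by $(x,y,c',\tilde y)\in\mathcal W$ and a neighbour $c$ of $x$. So $|\mathcal P|K\lesssim d|\mathcal W|$, and Lemma 15 gives $K\lesssim\kappa$. Similarly, $K'\lesssim\kappa$.

We now check the conditions of Lemma 14 for $k\in\{K,K'\}$.

- The expression in (a) is $\lesssim n^{\gamma+1-3\beta}$.
- The expression in (b) is $\approx dk^4/T^3\lesssim n^{4\gamma+3-8\beta}$.
- If $k\ge n^\eta$, then the first term in (c) is at most $n^{-\eta}$. Otherwise, the second term is $\approx d^2k^3/T^3\lesssim n^{3\eta+3-7\beta}$.

The three exponents are decreasing in $\beta$ on $[5/11,1]$, because the derivative of $\gamma$ is $(6\beta+\eta)/4<2$. At $\beta=5/11$ they satisfy
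$$\gamma+1-3\beta<-0.2,\qquad4\gamma+3-8\beta=-\frac{29}{2420}<-0.01,\qquad3\eta+3-7\beta<-0.15.$$
So (a), (b) and (c) hold for both values of $k$, contradicting Lemma 14.

Hence $\beta<5/11$, and any $\alpha$ with $1+\beta<\alpha<16/11$ proves the theorem. ∎

## 5. Concluding remarks

The graphs $F$ and $F_1$ have asymptotically equal Turán numbers. Indeed, if $G$ is $F_1$-free, then $G\cap\mathrm{cl}(G)$ is $C_4$-free. So Lemma 9(2) and Corollary 7(4) give $\mathrm{ex}(n,F_1)=(\frac12+o(1))n^{3/2}$.

By (1), every $d$-regular graph has a spanning $F_1$-free subgraph of average degree $\Omega(d^{1/2})$. For $F$, Theorem 1 gives a host allowing only $O(d^{10/21})$. Thus even the asymptotic value of $\mathrm{ex}(n,J)$ does not determine the exponent in the relative problem.

I do not claim that $16/11$ or $10/21$ is optimal. The deletion method gives $\mathrm{ex}(n,Q)=\Omega(n^{11/8})$, and any improvement to Theorem 5 would improve the exponents in Theorems 1–3.
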